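\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\rad}{\mathrm{rad}}
\newcommand{\EL}{\mathsf{E}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\CB}{\mathcal{B}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The Monge Problem, Variational Rank and\\ Solution by Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We study the Monge problem for underdetermined systems of polynomial differential equations, ordinary or partial: can the general solution be expressed in terms of arbitrary functions without integration? Hilbert showed that nonlinearity may prevent this, whereas Gromov showed that generic underdetermined linear systems can be solved by differentiation alone. We prove that, once the degree, the order and the numbers of equations and independent variables are fixed, a generic nonlinear system in sufficiently many complex unknown functions is differentially flat. Moreover, its general solution is obtained from arbitrary functions by differentiation, rational operations and the extraction of roots, and the arbitrary functions are recovered from the solution in the same way. Genericity can be replaced by an explicit rank condition on the Euler--Lagrange expressions of the principal parts, with no condition on the remaining coefficients. The proof rests on an extension to differential polynomials of Brauer's theorem on forms in many variables.}
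\end{abstract}

\section{Introduction}

This paper is concerned with the {\it Monge problem} for an underdetermined system
\begin{equation}\label{system}
F_i(x,u,\partial u,\partial^2u,\ldots)=0,\qquad 1\leq i\leq s,
\end{equation}
in $q>s$ unknown functions $u=(u^1,\ldots,u^q)$ of $x=(x_1,\ldots,x_n)$, where each $F_i$ is a polynomial in $u$ and its derivatives. The problem is to decide whether the general solution can be written as
\begin{equation}\label{param}
u=\Psi(x,y,\partial y,\ldots,\partial^ry),
\end{equation}
in which $y=(y_1,\ldots,y_{q-s})$ are arbitrary functions of $x$. If, in addition, $y$ can be recovered from $u$ by a formula of the same kind, then the system is called {\it flat} and $y$ is a {\it flat output} \cite{FLMR}.

The question originates with Monge, and its early history is recounted in \cite{Zervos}. Hilbert \cite{Hilbert} proved that $\dot z=\ddot y^{\,2}$ has no integral-free general solution, and Cartan \cite{Cartan} characterised the systems of ordinary differential equations with $q-s=1$ that have one. These authors allowed the independent variable to be changed, while we shall keep it fixed. For $q-s>1$ most of what is known comes from control theory and concerns $n=1$. Flatness has been established for controllable control-affine systems with one state more than the number of inputs \cite{CLM}, and for controllable driftless systems with two states more \cite{MR}. There are criteria for systems of small dimension \cite{AP}, for systems that are linearizable after few prolongations \cite{NR}, \cite{HGS}, and for systems with suitable symmetries \cite{CKV}. In the other direction, Sluis \cite{Sluis} and Rouchon \cite{Rouchon} showed that a flat system must be ruled, so that a generic smooth multi-input control system is not flat.

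For partial differential equations a formal approach is proposed in \cite{Chrastina}, but the general positive results known to us are linear. The closest to ours is the theorem of Gromov \cite[\S2.3.8]{Gromov} that a generic underdetermined linear differential operator has a right inverse which is itself a differential operator. Flat outputs for linear systems are supplied by Stafford's work on free modules \cite{Stafford}, \cite{QR}. This leaves the question of whether a generic {\it nonlinear} polynomial system with many unknowns behaves like Gromov's operators or like Hilbert's equation. We answer it for all degrees, all orders and any number of independent variables.

\subsection{Summary of the main results}
Our main result, Theorem \ref{main}, has the following consequence (Theorem \ref{generic}).

\begin{quote}
{\it Fix $n$, $s$, the orders of the equations and their degrees, each at least $2$. If $q$ is sufficiently large, then a generic system \eqref{system} is flat. Both the parametrization \eqref{param} and its inverse involve only differentiation, rational operations and the extraction of roots.}
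\end{quote}

Theorem \ref{main} itself assumes only that one integer, which we call the {\it variational rank}, is large. This integer measures how far the principal parts of the equations are from being total divergences. It involves neither the other terms nor any derivatives of the coefficients, and these coefficients may lie in any differential field of characteristic zero. We also obtain a nonlinear counterpart of Gromov's inversion theorem (Theorem \ref{inverse}).

The formulas are in general complex, and they describe the general solution but not necessarily the singular ones. The threshold for $q$ must grow with the degree (Proposition \ref{lines}); the value given by our proof is very large.

The method adapts three ideas from the theory of forms in many variables. These are Brauer's solution of homogeneous equations by radicals \cite{Brauer}, Morin's lowering of the degree by projection from a linear subspace \cite{Morin}, \cite{HMP}, and the regularization procedure of Schmidt \cite{Schmidt} and Ananyan and Hochster \cite{AH}. The additional difficulty for differential equations is that the linear problems reached at the end must be solved without quadrature. The variational rank is designed to ensure this.

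\subsection{Outline}
Section 2 defines flatness by radicals and shows how it may be established in stages. Section 3 introduces the variational rank. Section 4 extends Brauer's theorem to differential polynomials, uses it to lower the degree of a system, and proves the main theorem. Section 5 applies this to generic systems and to the inversion of nonlinear operators. An algebraic fact needed in Section 3 is proved in the Appendix, so that we assume only standard dimension theory and basic differential algebra \cite{Kolchin}, \cite{Johnson}.

\section{Flatness by Radicals}

The integer $n\geq1$ is fixed throughout, and all constants may depend on it. A {\it differential field} $K$ is a field of characteristic zero with $n$ commuting derivations $\partial_1,\ldots,\partial_n$. These extend uniquely to the algebraic closure $\bar K$. We denote by $K^{\rad}$ the smallest subfield of $\bar K$ that contains $K$ and all roots of each of its own elements. The ring of differential polynomials in $u$ is $K\{u\}$, with generators $u^j_\alpha=\partial^\alpha u^j$, and the ring of linear differential operators is $K[\partial]$.

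A {\it solution} of a system $F=(F_1,\ldots,F_s)$ in $K\{u\}$ is a tuple $\eta$ in some differential extension field of $K$ with $F(\eta)=0$. It generates a differential field $K\gen\eta$, whose differential transcendence degree over $K$ is the {\it dimension} $\dim_K\eta$. Dimension is additive in towers. Two solutions are {\it isomorphic} if they annihilate the same elements of $K\{u\}$.

\begin{defn}\label{flatDef}
A system of $s$ equations in $q$ unknowns is {\it radically flat} over $K$ if it has a solution $\eta$, called its {\it general solution}, with the following properties.
\begin{enumerate}
\item[1)] There are $y_1,\ldots,y_{q-s}\in K\gen\eta^{\rad}$, differentially independent over $K$, with $K\gen y^{\rad}=K\gen\eta^{\rad}$.
\item[2)] Every solution of dimension at least $q-s$ is isomorphic to $\eta$.
\end{enumerate}
\end{defn}

With algebraic closures in place of radical closures, item 1) is the definition of flatness in \cite{FLMR}. Item 2) implies that the differential variety $F=0$ has exactly one component of dimension at least $q-s$, and that $\eta$ is its generic point.

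\begin{rem}\label{analytic}
Let $K$ be the field of meromorphic functions on a domain in $\mathbb C^n$. Item 1) expresses $\eta$ through finitely many derivatives of $y$. Choose a primitive element of $K\gen{y,\eta}$ over $K\gen y$, and a nonzero $\Delta\in K\{y\}$ whose inversion clears its discriminant and all denominators. Simple roots can be differentiated implicitly, so any holomorphic $y(x)$ with $\Delta(y)\not\equiv0$ may be substituted into the formula, giving local holomorphic solutions of $F=0$. The same argument applied to the inverse formula shows that every holomorphic solution on the component of $\eta$, outside a proper differential subvariety, arises in this way near a generic point.
\end{rem}

Definition \ref{flatDef} refers only to $q-s$, to the solutions and to the fields they generate. It is therefore unaffected by an invertible change of unknowns given in both directions by differential polynomials. It is also unaffected by adjoining or eliminating an unknown $z$ together with an equation $z=G(u)$. A system over $K$ which is radically flat over $K^{\rad}$ is radically flat over $K$, since $K^{\rad}$ embeds over $K$ in the algebraic closure of any extension of $K$. The empty system is radically flat.

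\subsection{Solution in stages}

We shall solve for some of the unknowns first and then reconstruct the others. In control theory this principle is known as relative flatness \cite{PC}.

\begin{lem}\label{stages}
Let the unknowns $b$ and $v$ have $q_1$ and $q_2$ components, and let $A(b)$ and $B(b,v)$ consist of $s_1$ and $s_2$ equations. Suppose that $A$ is radically flat over $K$ with general solution $\beta$, and that $B(\beta,v)$ is radically flat over $K\gen\beta$. Then $(A,B)$ is radically flat over $K$ provided one of the following holds.
\begin{enumerate}
\item[a)] Every solution $(\beta',\omega')$ of dimension at least $q_1+q_2-s_1-s_2$ satisfies $\dim_K\beta'\geq q_1-s_1$.
\item[b)] For every solution $\beta'$ of $A$, the system $B(\beta',v)$ is radically flat over $K\gen{\beta'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Under b) we always have $\dim_{K\gen{\beta'}}\omega'\leq q_2-s_2$, so b) implies a). Assume a). Put $L=K\gen\beta$, let $\omega$ be the general solution of $B(\beta,v)$ over $L$, and let $y$ and $y'$ be flat outputs for $\beta$ and $\omega$. The elements $y'$ remain differentially independent over $L^{\rad}$, which contains $y$, so $(y,y')$ is differentially independent over $K$. Also
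$$
K\gen{y,y'}^{\rad}=L\gen{y'}^{\rad}=K\gen{\beta,\omega}^{\rad}.
$$
This is item 1). If $(\beta',\omega')$ is as in a), then $\beta'$ is isomorphic to $\beta$, and we identify them. Then $\dim_L\omega'\geq q_2-s_2$, so $\omega'$ is isomorphic to $\omega$ over $L$. This is item 2).
\end{proof}

\subsection{Linear systems}

\begin{lem}\label{linear}
Let $M$ be a matrix over $K[\partial]$ with $a$ rows which has a right inverse over $K[\partial]$, and let $c\in K^a$. Then $Mz=c$, regarded as a system in $z$ and $a$ additional unknowns $t$, is radically flat.
\end{lem}

\begin{proof}
If $MX=I$, then $(z,t)\mapsto(z',t')=\big(z+X(t-Mz),\ Mz\big)$ is an involution. In the new unknowns the system reads $t'=c$.
\end{proof}

Right inverses will be produced by moving the derivatives to the left of the coefficients and solving algebraic equations, a device used by Nash \cite{Nash} and Gromov \cite{Gromov}.

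\begin{defn}
Let $\tau_1,\ldots,\tau_s$ be labels from a totally ordered set. A finite family of row vectors $c_{i\alpha}$, indexed by $1\leq i\leq s$ and by multi-indices $\alpha$, is {\it triangular} if, for each $j$, the vector $c_{j0}$ is not in the span of the $c_{i\alpha}$ with $\tau_i\leq\tau_j$ and $(i,\alpha)\neq(j,0)$.
\end{defn}

\begin{lem}\label{triangular}
If $(c_{i\alpha})$ is a triangular family over $K$, then the matrix $\ell$ with rows $\ell_i=\sum_\alpha\partial^\alpha\circ c_{i\alpha}$ has a right inverse over $K[\partial]$.
\end{lem}

\begin{proof}
Choose a column $\xi_j$ with $c_{j0}\xi_j=1$ which is annihilated by the other $c_{i\alpha}$ with $\tau_i\leq\tau_j$. Then $\ell_i\circ\xi_j=\delta_{ij}$ whenever $\tau_i\leq\tau_j$. Hence $\ell\circ(\xi_1,\ldots,\xi_s)$ differs from the identity by a nilpotent matrix and is invertible.
\end{proof}

\begin{exmp}
Let $b$ and $v$ each have $n+1$ components and consider $\sum_i\partial_ib\cdot\partial_iv=f$. After a complex linear change of unknowns this is $\sum_{i,j}(\partial_iu^j)^2=f$. As an operator on $v$ the left side is $\sum_i\partial_i\circ(\partial_ib)-\nabla^2b$. Accordingly the equation is equivalent to
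$$
\partial_ib\cdot v=y_i\quad(1\leq i\leq n),\qquad \nabla^2b\cdot v=\sum_i\partial_iy_i-f,
$$
where the first $n$ equations define $y$. If $\partial_1b,\ldots,\partial_nb,\nabla^2b$ are linearly independent, then Cramer's rule gives $v$ in terms of the $2n+1$ arbitrary functions $(b,y)$.
\end{exmp}

\section{Principal Parts and Variational Rank}

In this section we define the invariant that appears in the main theorem and describe the systems for which it is small.

The monomial $u^{j_1}_{\alpha_1}\cdots u^{j_e}_{\alpha_e}$ has {\it degree} $e$ and {\it weight} $w=|\alpha_1|+\cdots+|\alpha_e|$. Pairs $(e,w)$ are ordered lexicographically. The {\it type} of a nonconstant $F\in K\{u\}$ is the largest pair occurring among its monomials, and its {\it principal part} is the sum of the terms with this degree and weight. A {\it form} is a nonzero differential polynomial which is homogeneous of positive degree; its terms may have different weights. A system has {\it size} $(s,d,k)$ if it consists of at most $s$ nonconstant polynomials, all of whose monomials have degree at most $d$ and weight at most $k$. Thus equations of degree at most $d$ and order at most $h$ are covered by $k=dh$. We write
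$$
N=\binom{n+k}{n}
$$
and let $J_q$ be the affine space of dimension $qN$ with coordinates $u^j_\alpha$, $|\alpha|\leq k$. A point $p$ of $J_q$ is a family of $N$ column vectors $p_\alpha$. Dimensions of varieties are always taken over the algebraic closure.

The linearization of $F$ can be written uniquely as
$$
F'=\sum_\alpha\frac{\partial F}{\partial u_\alpha}\,\partial^\alpha=\sum_\alpha\partial^\alpha\circ E_\alpha(F),\qquad
E_\alpha(F)=\sum_{\beta\geq\alpha}\binom\beta\alpha(-\partial)^{\beta-\alpha}\frac{\partial F}{\partial u_\beta}.
$$
The $E_\alpha(F)$ are row vectors with $q$ entries. If $F$ has weight at most $k$, they are polynomial functions on $J_q$ and vanish for $|\alpha|>k$.

Let $D_i$ be the $K$-linear derivation of $K\{u\}$ that agrees with $\partial_i$ on the variables $u^j_\alpha$. It raises weights by one, whereas $\partial_i-D_i$ acts only on coefficients and preserves weights. The Euler--Lagrange expression with frozen coefficients is
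$$
\EL(P)=\sum_\alpha(-D)^\alpha\frac{\partial P}{\partial u_\alpha}.
$$
From these formulas we read off the following.

\begin{lem}\label{leading}
Let $F$ have type $(e,w)$ and principal part $P$. For every monomial of $E_\alpha(F)$, the pair {\rm(}degree, weight{\rm)} is at most $(e-1,w-|\alpha|)$. The part of $E_0(F)$ of degree $e-1$ and weight $w$ is $\EL(P)$.\qed
\end{lem}

\begin{defn}
A {\it principal combination} of a system $F$ is a linear combination $P=\sum a_iP_i$ of principal parts of members of $F$ having one and the same type, with $a_i\in\bar K$ not all zero. Let $\rho(P)$ be the codimension in $J_q$ of the variety $\EL(P)=0$, with $\rho(P)=\infty$ if it is empty. The {\it variational rank}, or simply {\it rank}, of $F$ is the infimum of $\rho(P)$ over all principal combinations.
\end{defn}

For forms of order zero and degree at least two, $\rho(P)$ is the codimension of the singular locus, as in the work of Birch \cite{Birch}. We record three elementary properties.

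First, if $P$ has degree one, then $\EL(P)$ is constant and vanishes unless $P$ has weight zero. So in a system of positive rank the members of degree one have order zero and independent linear parts, and such members place no upper bound on the rank. If $P$ has degree at least two, then $\EL(P)=0$ is a cone through the origin and $\rho(P)\leq q$.

Second, the dimension of a cone is upper semicontinuous in its equations, so $\rho(P)\leq c$ is a closed condition on the coefficients of $P$. It follows that rank is unchanged by extension of $K$. Since the $(a_i)$ range over projective spaces, it also follows that having rank at least $R$ is a Zariski open condition on principal parts of prescribed types.

Third, let $u=c+\psi u'$, where $c\in K^q$ and $\psi$ is an injective $q\times(q-a)$ matrix over $K$. This substitution does not increase degrees or weights. The terms of the highest degree and weight become $P\circ\psi$, where $\psi$ acts separately on each $u'_\alpha$, and $\EL(P\circ\psi)(p)=\EL(P)(\psi p)\,\psi$. In particular, rank is invariant under invertible linear changes of the unknowns. If $P$ has degree at least two, then $a$ further homogeneous equations on the cone $\EL(P\circ\psi)=0$ force $\EL(P)(\psi p)=0$. Therefore
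\begin{equation}\label{restrict}
\rho(P\circ\psi)\geq\rho(P)-a(N+1).
\end{equation}

\subsection{Large and small rank}

Let all the terms of $P$ have degree $e$ and weight $w\leq k$. For $e\geq2$ we associate to $P$ the ordinary homogeneous polynomial of degree $e$
$$
f_P(p,\xi)=\EL(P)(p)\,\xi,\qquad (p,\xi)\in J_q\times\mathbb A^q,
$$
and the variety $Y_P=\{\partial f_P/\partial p=0\}$. In order zero, $Y_P$ is the Hessian variety studied in \cite{KLP}.

\begin{lem}\label{hessian}
Let $e\geq2$. Then $Y_P$ has codimension at least $\rho(P)$, and the set of critical points of $f_P$ has codimension at most $2\rho(P)$.
\end{lem}

\begin{proof}
Write $\EL=\EL(P)$ and $\rho=\rho(P)$. The fibre of $Y_P$ over $p$ is a linear space whose codimension is the rank of $d\EL(p)$. Let $Z$ be an irreducible component of the locus where this rank is at most $t$. It is a closed cone, so contains the origin. As the characteristic is zero, $\EL(Z)$ has dimension at most $t$. The fibre of $\EL|_Z$ through the origin therefore has dimension at least $\dim Z-t$, whence $\dim Z-t\leq qN-\rho$. So the part of $Y_P$ over the points of rank exactly $t$ has dimension at most $qN+q-\rho$, which proves the first claim.

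Now let $Z$ be a component of $\{\EL=0\}$ of codimension $\rho$. At a smooth point $p$ of $Z$ the differential $d\EL(p)$ vanishes on $T_pZ$, so has rank at most $\rho$. The fibre of $Y_P$ over $p$ consists of critical points of $f_P$, and the second claim follows.
\end{proof}

\begin{lem}\label{decompose}
If $P$ has coefficients in $K$ and $\rho(P)\leq c<\infty$, then over $K$
$$
P=\sum_{i=1}^nD_iQ_i+\sum_{l=1}^tA_lB_l,
$$
where $t$ is bounded in terms of $c,e,w$. The terms of $Q_i$ have degree $e$ and weight $w-1$, and $A_l,B_l$ are forms whose types add up to $(e,w)$.
\end{lem}

\begin{proof}
Euler's identity and integration by parts give $P=e^{-1}\EL(P)\,u+\sum D_iQ_i$ with $Q_i$ as stated. If $e=1$, then $\rho(P)<\infty$ means $\EL(P)=0$ and we are done. If $e\geq2$, then by Lemma \ref{hessian} and Proposition \ref{strength}, $f_P$ is a sum of boundedly many products of two homogeneous polynomials of positive degree. Substitute $\xi=u$, split each factor according to weight, and retain the products of total weight $w$.
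\end{proof}

\subsection{Regularization}

Let $G=(G_1,\ldots,G_r)$ be forms of types $(e_j,w_j)$. A form of type $(e,w)$ is {\it subordinate} to $G$ if it is a $K$-linear combination of products
\begin{equation}\label{products}
\partial^{\beta_1}G_{j_1}\cdots\partial^{\beta_t}G_{j_t},\qquad \sum_le_{j_l}=e,\quad \sum_l\big(w_{j_l}+|\beta_l|\big)\leq w.
\end{equation}
By the Leibniz rule, subordination is transitive.

For fixed $d$ and $k$, the {\it profile} of a system of forms is the list of the numbers of its members of each type, beginning with the largest type $(d,k)$. Profiles are well-ordered lexicographically. The next result follows the pattern of \cite{Schmidt}, \cite{AH}.

\begin{prop}\label{regularize}
Given $s,d,k$ and a function $\vartheta:\mathbb N\to\mathbb N$, there is an integer $r_0$, independent of $K$ and of the number of unknowns, with the following property. The members of any system of forms of size $(s,d,k)$ are subordinate to a system $G$ of $r\leq r_0$ forms over $K$, of size $(r,d,k)$ and rank at least $\vartheta(r)$.
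\end{prop}

\begin{proof}
Begin with the given system as $G$. Suppose that at some stage $G$ has $r$ members and a principal combination $P_a=\sum a_jP_j$, formed from members of type $(e,w)$, with $\rho(P_a)<\vartheta(r)$. The span of the Galois conjugates of $a$ over $K$ is Galois stable, so it contains a nonzero vector $a'$ with entries in $K$. This vector is a linear combination of at most $r$ conjugates. Each of these defines a cone of codimension $\rho(P_a)$, and $\EL(P_{a'})$ vanishes on the intersection of the cones. Hence $\rho(P_{a'})\leq r\vartheta(r)$, and Lemma \ref{decompose} gives
$$
\sum_ja'_jG_j=\sum_{i=1}^n\partial_iQ_i+\sum_{l=1}^tA_lB_l+H,
$$
where the terms of $H$ have degree $e$ and weight less than $w$. Replace one $G_j$ with $a'_j\neq0$ by the nonzero polynomials among $Q_i,A_l,B_l,H$. The old system is subordinate to the new one, and the profile has decreased.

The number of forms added is bounded in terms of $r,d,k,\vartheta$, so each profile has only finitely many possible successors. By K\"onig's lemma, only finitely many profiles can be reached from those of systems of size $(s,d,k)$. The process therefore stops with a bounded number of forms.
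\end{proof}

\section{Isotropic Subspaces. Flat Reductions.}

We now look for a linear subspace of the space of unknowns on which the terms of highest degree vanish. Along its translates the system has lower degree, and the unknowns on the quotient will turn out to be arbitrary functions. Since the coefficients are not constant, finding such a subspace is itself a problem in nonlinear differential equations, which we treat first.

\subsection{Brauer's theorem for differential polynomials}

In order zero the following is due to Brauer \cite{Brauer}, and we remove one equation at a time as in \cite{Wooley}. The observation that extends it to differential equations is that in $F(tv)$ every derivative falling on the scalar $t$ lowers the weight in $v$.

\begin{thm}\label{brauer}
There is an integer $q_0(s,d,k)$ such that, if $K=K^{\rad}$, every system of forms of size $(s,d,k)$ in $q\geq q_0(s,d,k)$ unknowns has a nonzero solution in $K^q$.
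\end{thm}

\begin{proof}
We show by induction that each profile admits such a bound. For the empty system, $q\geq1$ suffices. Otherwise let $F_i$ have type $(e_i,w_i)$, with the type of $F_1$ maximal. By induction, if $q$ is large there is a nonzero $a\in K^q$ with $F_i(a)=0$ for all $i\geq2$; say $a^1\neq0$. For a scalar differential indeterminate $t$ we have
$$
F_i(a+tv)=F_i(a)+t^{e_i}F_i(v)+\sum_\mu\mu(t)\,F_{i\mu}(v).
$$
Here $\mu$ runs over the monomials in $t$ and its derivatives, other than $1$ and $t^{e_i}$, of degree at most $e_i$ and weight at most $w_i$. The coefficient $F_{i\mu}$ is homogeneous of the same degree as $\mu$, and its weight is at most $w_i$ minus that of $\mu$. So either it is zero or its type is smaller than that of $F_i$.

On the hyperplane $v^1=0$, impose the equations $F_i(v)=0$ for $i\geq2$ and $F_{i\mu}(v)=0$ for all $i$ and $\mu$. This system has a smaller profile, for which there are only finitely many possibilities. If $q$ is large it therefore has a nonzero solution $v$ over $K$. If $F_1(v)=0$, then $v$ is the required solution. If not, choose $t\in K$ with $t^{e_1}=-F_1(a)/F_1(v)$. Then $a+tv$ is a solution, and its first component is nonzero.
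\end{proof}

\begin{exmp}
Let $n=1$, let $c=(c_1,c_2,c_3)$ and $g$ be differential indeterminates, and consider $\sum_jc_j\dot u_j^2=g$. Choose $v$ with $v_j^2=(c\times\dot c)_j$. Then $\sum c_jv_j^2=\sum\dot c_jv_j^2=0$, and differentiating the first relation gives $\sum c_jv_j\dot v_j=0$. On substituting $u=tv$, all terms containing $\dot t$ disappear, and we obtain the solution
$$
u=\Big(g\Big/\sum_jc_j\dot v_j^2\Big)^{1/2}\,v.
$$
The denominator is nonzero because $v$ and $\dot v$ are independent and a nondegenerate ternary quadratic form cannot vanish on a plane.
\end{exmp}

\subsection{Lowering the degree}

When $u=(b,v)$, we write $E^v_\alpha$ and $\EL^v$ for the entries of $E_\alpha$ and $\EL$ that correspond to $v$. From now on the labels $\tau_i$ in the definition of triangularity are the types of the $F_i$.

\begin{prop}\label{lower}
Given $s,d,k$ and $m>N$, there is an integer $R_1(s,d,k,m)>m$ with the following property. Let $K=K^{\rad}$, and let $F$ be a nonempty system of size $(s,d,k)$ and rank at least $R_1$, whose members have degrees $e_i\geq2$. Then after an invertible linear change of unknowns over $K$ we have $u=(b,v)$, where $v$ has $m$ components, and
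\begin{enumerate}
\item[1)] $F_i$ has degree at most $e_i-1$ in $v$ and its derivatives;
\item[2)] if $H_i$ is the part of $F_i$ of degree $e_i-1$ in $v$ and its derivatives, then both families $\big(E^v_\alpha(F_i)\big)$ and $\big(E^v_\alpha(H_i)\big)$ are triangular at every point outside a closed subvariety $\CB\subset J_q$, defined over $K$, of codimension at least $m-(s+1)N$.
\end{enumerate}
In item {\rm2)} the point may have coordinates in any extension field of $K$.
\end{prop}

\begin{proof}
{\it Choice of the subspace.} Let $F_i^+$ be the part of $F_i$ of degree $e_i$. For a $q\times m$ matrix $\phi$, the identities
\begin{equation}\label{isotropic}
F_i^+(\phi v)=0\quad\text{in }K\{v\}
\end{equation}
amount to the vanishing of the coefficients of all monomials in the $v_\alpha$. This is a system of forms in the entries of $\phi$, of size $(S,d,k)$ with $S=s(mN)^d$. Put $q_1=q_0(S,d,k)$ and
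$$
R_1=q_1+s+m(N+1).
$$
Since the rank is at most $q$, we have $q\geq R_1$.

Call a matrix $\phi$ over $\bar K$ {\it bad} if it is not injective, or if there are a principal combination $P$ and $N+1$ linearly independent vectors $p_\alpha,\xi\in\bar K^m$ such that $(\phi p,\phi\xi)\in Y_P$. The non-injective matrices have codimension $q-m+1\geq q_1$. For fixed $P,p,\xi$, the linear map $\phi\mapsto(\phi p,\phi\xi)$ is surjective, so by Lemma \ref{hessian} the preimage of $Y_P$ has codimension at least $R_1$. The triples $(P,p,\xi)$ depend on at most $s+m(N+1)$ parameters. The closure of the set of bad matrices is therefore a cone of codimension at least $q_1$.

As $K$ is infinite, there is a linear space of matrices of dimension $q_1$, defined over $K$, that meets this cone only at the origin. Apply Theorem \ref{brauer} to the restriction of \eqref{isotropic} to this space. We obtain a matrix $\phi$ over $K$ that satisfies \eqref{isotropic} and is not bad.

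For invertible $T$ we have $f_{P\circ T}(p,\xi)=f_P(Tp,T\xi)$. We may therefore change the unknowns so that $\phi v=(0,v)$, and $\phi$ is still not bad. Now \eqref{isotropic} says that every term of $F_i^+$ involves $b$, which is item 1).

\medskip
{\it A codimension estimate.} Let $P$ be a principal combination. Every term of $P$ involves $b$, so the same holds for $\EL^v(P)$. Write points of $J_q$ as $(\mathbf b,p)\in J_{q-m}\times J_m$, and let $\Lambda_P(\mathbf b,p)$ be the part of $\EL^v(P)$ which is linear in $\mathbf b$. We claim that
\begin{equation}\label{estimate}
\codim\{\Lambda_P=0\}\geq m-N.
\end{equation}
The points $p$ whose $N$ vectors are dependent have codimension $m-N+1$. Fix any other $p$, and suppose $\xi\in\bar K^m$ satisfies $\Lambda_P(\mathbf b,p)\xi=0$ for all $\mathbf b$. Then the derivatives of $\EL^v(P)\xi$ at $(0,p)$ in the $\mathbf b$ directions vanish. So do those in the $p$ directions, because $\EL^v(P)$ is identically zero on $\mathbf b=0$. Thus $(\phi p,\phi\xi)\in Y_P$. Since $\phi$ is not bad, $\xi$ lies in the span of the $p_\alpha$. The linear map $\mathbf b\mapsto\Lambda_P(\mathbf b,p)$ therefore has rank at least $m-N$, and \eqref{estimate} follows.

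\medskip
{\it Triangularity.} Let $C_{i\alpha}$ denote either of the two families in item 2). It fails to be triangular at a point precisely when, for some $j$, a combination
$$
C=\sum_{\tau_i\leq\tau_j}\ \sum_{|\alpha|\leq k}a_{i\alpha}C_{i\alpha},\qquad a_{j0}=1,
$$
vanishes there. Fix $j$ and the $a_{i\alpha}\in\bar K$. Let $\tau_j=(e,w)$ and $P=\sum_{\tau_i=\tau_j}a_{i0}P_i$, which is a principal combination.

Compare monomials first by degree, then by weight, and then by degree in $v$. We claim that the highest part of $C$ is $\Lambda_P$. For the first family, Lemma \ref{leading} shows that no term exceeds degree and weight $(e-1,w)$, and that the terms attaining this pair sum to $\EL^v(P)$. Among these, the terms linear in $\mathbf b$ have the highest degree in $v$. The second family is obtained from the first by keeping in $E^v_\alpha(F_i)$ only the terms of degree $e_i-2$ in $v$. This leaves exactly $\Lambda_P$ in degree and weight $(e-1,w)$, and the claim follows.

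On the finitely many monomials concerned, the comparison is induced by a positive grading: give $b^l_\alpha$ the grade $\kappa^2+\kappa|\alpha|$ and $v^l_\alpha$ the grade $\kappa^2+\kappa|\alpha|+1$, with $\kappa$ large. An ideal has the same dimension as its ideal of highest parts for a positive grading. Hence \eqref{estimate} gives $\codim\{C=0\}\geq m-N$.

There are at most $sN$ coefficients $a_{i\alpha}$. The variety of pairs consisting of $(a_{i\alpha})$ and a zero of $C$ is therefore of dimension at most $qN-m+(s+1)N$, and it is defined over $K$. Let $\CB$ be the union of the closures of the projections of these varieties to $J_q$, for all $j$ and both families.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
There is an integer $R(s,d,k)\geq1$ such that, over any differential field $K$ and in any number of unknowns, every system of size $(s,d,k)$ and variational rank at least $R(s,d,k)$ is radically flat.
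\end{thm}

\begin{proof}
We use induction on $d$, for all $s$ and $K$ at once. For $d=1$ we may take $R=1$, since the system then consists of independent affine equations of order zero.

Let $d\geq2$. Let $r_0$ be given by Proposition \ref{regularize} for the size $(sd,d-1,k)$ and the function $\vartheta(r)=R(r+s,d-1,k)$. Recall that $r_0$ does not depend on the number of unknowns. Put
$$
m=(r_0+2s+2)N,\qquad R(s,d,k)=R_1(s,d,k,m)+s(N+1).
$$

\medskip
{\it Step 1. Reduction.} We may assume $K=K^{\rad}$. The equations of degree one have order zero and are independent, so we use them to eliminate as many unknowns. By \eqref{restrict}, the remaining equations keep their types and have rank at least $R_1$. We continue to call them $F$, and we denote their number by $\sigma\leq s$ and the number of remaining unknowns by $q$. We may assume $\sigma\geq1$. Apply Proposition \ref{lower}. Then $u=(b,v)$, and
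\begin{equation}\label{codimB}
\codim\CB\geq(r_0+s+1)N.
\end{equation}

\medskip
{\it Step 2. The unknowns $b$ are free.} Let $\eta=(\beta,\omega)$ be a solution of dimension at least $q-\sigma$. We show that $\beta$ is differentially independent over $K$.

Some $q-\sigma$ components of $\eta$ are differentially independent, so the $k$-jet of $\eta$ has transcendence degree at least $(q-\sigma)N$ over $K$. By \eqref{codimB} it does not lie on $\CB$. Write $F'(\eta)=(U,V)$ according to the splitting $(b,v)$, and put $\mathcal D=K\gen\eta[\partial]$. By Lemma \ref{triangular}, $V$ has a right inverse over $\mathcal D$.

The K\"ahler differentials of $K\gen\eta$ over $K$ form a left $\mathcal D$-module $\Omega$ generated by the $d\eta^j$. Elements of $K\gen\eta$ are differentially independent if and only if their differentials are independent over $\mathcal D$ \cite{Johnson}. In particular, $\Omega$ has rank at least $q-\sigma$.

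The rows of $(U,V)$ are relations among the $d\eta^j$. If $\beta$ were differentially dependent, there would also be a relation $(\lambda,0)$ with $\lambda\neq0$. These $\sigma+1$ relations would be independent: from $\mu(U,V)+\nu(\lambda,0)=0$ we get $\mu V=0$, hence $\mu=0$ and then $\nu=0$. Rank is additive over the Noetherian domain $\mathcal D$, so $\Omega$ would have rank at most $q-\sigma-1$, a contradiction.

By Lemma \ref{stages} a), with $A$ the empty system, it remains to prove that $F(b,v)=0$ is radically flat as a system in $v$ over $L=K\gen b$, where $b$ is differentially independent.

\medskip
{\it Step 3. Regularization over $L$.} The nonzero homogeneous components of positive degree of the $F_i\in L\{v\}$ make up a system of forms of size $(sd,d-1,k)$. They are subordinate to a system $G$ of $r\leq r_0$ forms over $L$, of size $(r,d-1,k)$ and rank at least $R(r+s,d-1,k)$. Write $w_j$ for the weight in the type of $G_j$.

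For $1\leq e\leq d-1$, let $G^{(e)}$ be the column of members of $G$ of degree $e$. Let $F^{(e)}$ and $H^{(e)}$ be the columns of those $F_i$ and $H_i$ with $e_i-1=e$. Separating the products \eqref{products} that consist of a single factor of degree $e$, we obtain
\begin{equation}\label{blocks}
F^{(e)}=M_eG^{(e)}+\Phi_e\big(G^{(1)},\ldots,G^{(e-1)}\big),\qquad H^{(e)}=M_eG^{(e)}+\Pi_e.
\end{equation}
Here $M_e$ is a matrix over $L[\partial]$ and $\Phi_e$ is a column of differential polynomials over $L$. The entries of $\Pi_e$ are $L$-linear combinations of products \eqref{products} with at least two factors and with $\sum_l(w_{j_l}+|\beta_l|)\leq k$.

\medskip
{\it Step 4. Each $M_e$ has a right inverse.} Let $Z\subset J_m$ be the cone over $\bar L$ defined by the equations $\partial^\beta G_j=0$ for $w_j+|\beta|\leq k$. Its codimension is at most $r_0N$. The $k$-jet $\mathbf b$ of $b$ is a generic point of $J_{q-m}$ over $K$, so the fibre of $\CB$ over $\mathbf b$ has codimension at least $\codim\CB$ in $J_m$. By \eqref{codimB} there is a point $p\in Z(\bar L)$ with $(\mathbf b,p)\notin\CB$. Extend evaluation at $p$ to a homomorphism of $L$-algebras $\pi:L\{v\}\to\bar L$, for instance by sending the higher derivatives to zero. It need not commute with the derivations.

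For any $L$-linear map $\chi$ between differential $L$-algebras, define
$$
\chi_*\Big(\sum_\alpha\partial^\alpha\circ c_\alpha\Big)=\sum_\alpha\partial^\alpha\circ\chi(c_\alpha).
$$
This commutes with left multiplication by $L[\partial]$, because every element of $L[\partial]$ can be written as $\sum\partial^\gamma\circ a_\gamma$ with $a_\gamma\in L$. Linearizing the second identity in \eqref{blocks} with respect to $v$ therefore gives
$$
\pi_*\big(H^{(e)}\big)'=M_e\,\pi_*\big(G^{(e)}\big)'+\pi_*\Pi_e'.
$$

The last term vanishes. Indeed, the linearization of a product $A_1\cdots A_t$ occurring in $\Pi_e$, with $A_l=\partial^{\beta_l}G_{j_l}$, is the sum of the operators $\big(\prod_{l'\neq l}A_{l'}\big)A_l'$. The operator $A_l'$ has order at most $w_{j_l}+|\beta_l|$. When the derivatives are moved to the left, every term of every coefficient thus retains a factor $\partial^\gamma A_{l'}$ with $l'\neq l$ and $|\gamma|\leq w_{j_l}+|\beta_l|$. This factor is one of the equations of $Z$.

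Since $(\mathbf b,p)\notin\CB$, Lemma \ref{triangular} shows that $\pi_*H'$ has a right inverse over $\bar L[\partial]$. Hence so does its block of rows $\pi_*(H^{(e)})'$, and so $M_eX=I$ for some matrix $X$ over $\bar L[\partial]$. If $\chi:\bar L\to L$ is an $L$-linear projection, then $\chi_*X$ is a right inverse of $M_e$ over $L[\partial]$.

\medskip
{\it Step 5. Reconstruction.} As $m\geq r+\sigma$, we can append $\sigma$ of the coordinates $v^j$ to $G$ in such a way that the members of type $(1,0)$ remain linearly independent. The enlarged system $\widehat G$ has size $(r+s,d-1,k)$ and the same rank as $G$. Introduce $r$ unknowns $z$ and $\sigma$ unknowns $t$ through the equations
\begin{equation}\label{fibre}
\widehat G(v)=(z,t).
\end{equation}
Then $F=0$ is equivalent to \eqref{fibre} together with
\begin{equation}\label{base}
M_ez^{(e)}+\Phi_e\big(z^{(1)},\ldots,z^{(e-1)}\big)=0,\qquad 1\leq e\leq d-1.
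\end{equation}
Allot to each block of \eqref{base} as many components of $t$ as it has equations. Given any solution of the earlier blocks, the next is radically flat by Step 4 and Lemma \ref{linear}. By repeated use of Lemma \ref{stages} b), system \eqref{base} is radically flat over $L$ in the unknowns $(z,t)$.

For any solution $(\zeta,\theta)$ of \eqref{base}, the system $\widehat G(v)-(\zeta,\theta)$ over $L\gen{\zeta,\theta}$ has the same principal parts as $\widehat G$. Its rank is thus at least $R(r+s,d-1,k)$, and it is radically flat by the inductive hypothesis. A final application of Lemma \ref{stages} b) shows that \eqref{base} and \eqref{fibre} together are radically flat over $L$. This completes the proof.
\end{proof}

\section{Application: The Monge Problem for Generic Systems}

To apply Theorem \ref{main} we need lower bounds for the rank, and one observation suffices. Suppose $P$ is a sum of $t$ polynomials in pairwise disjoint sets of unknowns, each with nonzero Euler--Lagrange expression. Then the variety $\EL(P)=0$ is a product in which $t$ of the factors are proper subvarieties, so
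\begin{equation}\label{disjoint}
\rho(P)\geq t.
\end{equation}

\subsection{Generic systems}

\begin{thm}\label{generic}
Fix degrees $d_1,\ldots,d_s\geq2$ and orders $h_1,\ldots,h_s\geq0$. Put $d=\max d_i$ and $k=\max d_ih_i$, and let $q\geq sR(s,d,k)$. Consider systems in $q$ unknowns in which $F_i$ has degree at most $d_i$ and order at most $h_i$. There is a nonempty Zariski open condition, defined over $\mathbb Q$, on the coefficients of the terms of $F_i$ of degree $d_i$ in the derivatives of order $h_i$, such that every system over a differential field that satisfies it is radically flat.
\end{thm}

\begin{proof}
The terms in question are those of degree $d_i$ and weight $d_ih_i$, the largest possible pair. We saw in Section 3 that it is an open condition for them to be the principal parts of a system of rank at least $R=R(s,d,k)$. By Theorem \ref{main}, it is enough to show that this condition can be met.

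Choose disjoint sets $I_1,\ldots,I_s$ of $R$ indices each, and put $P_i=\sum_{j\in I_i}(\partial_1^{h_i}u^j)^{d_i}$. Each summand has Euler--Lagrange expression $d_i(-D_1)^{h_i}(\partial_1^{h_i}u^j)^{d_i-1}$, which is nonzero as $d_i\geq2$. By \eqref{disjoint}, every principal combination has $\rho\geq R$.
\end{proof}

\begin{exmp}
In contrast with Hilbert's equation $\dot z=\ddot y^{\,2}$, the equation
$$
\dot z=c_1\ddot y_1^{\,e}+\cdots+c_m\ddot y_m^{\,e}+Q(z,y,\dot y,\ddot y),\qquad e\geq2,
$$
is radically flat once $m$ is large in terms of $e$. This holds for all nonzero $c_j\in K$ and every polynomial $Q$ of degree less than $e$, since the rank is at least $m$ by \eqref{disjoint}.
\end{exmp}

\begin{exmp}
Let $g$ be a symmetric differential form of degree $e\geq2$ in $n$ variables, and consider
$$
(du^1)^e+\cdots+(du^q)^e=g.
$$
For $e=2$ this is the complex isometric immersion system. A principal combination is $\sum_jA(\nabla u^j)$ for a nonzero homogeneous polynomial $A$ of degree $e$. The $j$th summand has Euler--Lagrange expression $-\sum_{a,b}A_{ab}(\nabla u^j)\,\partial_a\partial_bu^j\neq0$, where $(A_{ab})$ is the Hessian of $A$. The rank is therefore $q$, and for $q$ large in terms of $n$ and $e$ the system is radically flat for every $g$.
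\end{exmp}

\subsection{Inversion of nonlinear operators}

The next theorem says that an operator of large rank becomes a coordinate projection after a change of unknowns which is given, in both directions, by derivatives and radicals.

\begin{thm}\label{inverse}
Let $F_1,\ldots,F_s\in K\{u\}$ have size $(s,d,k)$ and rank at least $R(s,d,k)$. Then there are $y_1,\ldots,y_{q-s}\in K\gen u^{\rad}$ such that $F_1,\ldots,F_s,y_1,\ldots,y_{q-s}$ are differentially independent over $K$ and
$$
K\gen u^{\rad}=K\gen{F_1,\ldots,F_s,y_1,\ldots,y_{q-s}}^{\rad}.
$$
\end{thm}

\begin{proof}
Let $f_1,\ldots,f_s$ be new differential indeterminates, and apply Theorem \ref{main} to $F-f$ over $K\gen f$. The general solution $\eta$ has dimension $q-s$ over $K\gen f$, and $f=F(\eta)$ lies in $K\gen\eta$. Hence $\dim_K\eta=q$, so we may identify $\eta$ with $u$. The assertion is now item 1) of Definition \ref{flatDef}.
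\end{proof}

In the setting of Remark \ref{analytic} we may fix generic functions $y(x)$. This gives a right inverse $u=\Psi(x,f,\partial f,\ldots)$ of the operator $F$, defined for all $f$ outside the zero set of one nonzero differential polynomial.

\subsection{The need for many unknowns}

For fixed $q$ and large degree the conclusion of Theorem \ref{generic} is reversed. This is the ruling argument of \cite{Hilbert}, \cite{Sluis}, \cite{Rouchon}, which applies equally when $n>1$.

\begin{prop}\label{lines}
Let $h\geq1$, $q\geq2$ and $d\geq2q\binom{n+h}{n}$. Then a generic equation $F=0$ of degree $d$ and order $h$ in $q$ unknowns is not flat. Indeed, any solution that is algebraic over $K\gen y$, with $y$ differentially independent, is algebraic over $K$.
\end{prop}

\begin{proof}
The space of $h$-jets has dimension $M=q\binom{n+h}{n}$. Its lines depend on $2M-2$ parameters, and containing a given line imposes $d+1$ conditions on $F$. So a generic hypersurface $F=0$ contains no line over any extension field.

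Suppose a solution $\eta$ is algebraic over $K\gen y$ but not over $K$. Let $\partial^\gamma y_j$ be a derivative of highest order on which $\eta$ depends, and put $t=\partial_1^h\partial^\gamma y_j$. By the chain rule, the $h$-jet of $\eta$ is $p+tp'$, where $p$ and $p'$ are algebraic over the field generated over $K$ by the derivatives of $y$ other than $t$. The coefficient of $t$ in $\partial_1^h\eta$ is $\partial\eta/\partial(\partial^\gamma y_j)$, so $p'\neq0$. As $t$ is transcendental over that field, $F$ vanishes on a whole line, a contradiction.
\end{proof}

\begin{rem}
The same argument shows why complex formulas cannot be avoided in Theorem \ref{main}. The equation $\sum_j(\dot u^j)^2=1$ has rank $q$, but a sphere contains no real line. We do not know the true order of growth in $d$ of the least $q$ for which Theorem \ref{generic} holds.
\end{rem}

\section{Appendix}

Results of the following kind go back to Schmidt \cite{Schmidt}; see \cite{AH}, \cite{KLP} for algebraically closed fields. We need the statement over an arbitrary field of characteristic zero, and we prove it by the method of Bik, Draisma and Eggermont \cite{BDE}.

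\begin{prop}\label{strength}
Let $f$ be a homogeneous polynomial of degree $e\geq2$ on a finite-dimensional vector space $V$ over a field $K$ of characteristic zero. If its critical points over $\bar K$ form a set of codimension at most $c$, then $f$ is a sum of at most $(e-1)\binom{c+e}{e}$ products of two homogeneous polynomials of positive degree over $K$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the space of homogeneous polynomials of degree $e$ on $K^{c+1}$. For every linear map $\phi:K^{c+1}\to V$, the polynomial $f\circ\phi$ has a nonzero critical point over $\bar K$. Indeed, either $\phi$ has a kernel or its image meets the critical cone of $f$ away from the origin. So the discriminant vanishes at every $f\circ\phi$.

Let $\Theta$ be a nonzero polynomial function on $\mathcal P$, of least degree, that vanishes at every $f\circ\phi$. The $e$th powers of linear functions span $\mathcal P$, so there is a linear function $\lambda$ such that the derivative $\Theta_1$ of $\Theta$ in the direction $\lambda^e$ is not zero. By minimality, $\Theta_1(f\circ\phi)\neq0$ for some $\phi$. For $v\in V$ expand
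$$
f\big(\phi x+\lambda(x)v\big)=f(\phi x)+\sum_{j=1}^{e-1}f_j(x,v)+\lambda(x)^ef(v),
$$
where $f_j$ has degree $j$ in $v$. For every $v$, the function $\Theta$ vanishes at this element of $\mathcal P$. The part of degree $e$ in $v$ of this identity expresses $\Theta_1(f\circ\phi)\,f(v)$ as a linear combination of products of coefficients of the $f_j(\cdot,v)$. There are at most $(e-1)\dim\mathcal P$ such coefficients, each homogeneous in $v$ of degree between $1$ and $e-1$, and $f$ lies in the ideal they generate.
\end{proof}

For reference we list the steps by which the proof of Theorem \ref{main} builds the general solution.

\begin{center}{\bf Procedure Radicals}\end{center}
\begin{enumerate}
\item[] {\tt INPUT:} A system $F$ of size $(s,d,k)$ and rank at least $R(s,d,k)$.
\item[a)] Eliminate the equations of degree one. If none remain, take the remaining unknowns to be arbitrary and stop.
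\item[b)] Split the unknowns as $(b,v)$ by Proposition \ref{lower}. [{\it Roots are extracted only here.}]
\item[c)] Take $b$ to be arbitrary and adjoin it to the field of coefficients.
\item[d)] Construct $G$ by Proposition \ref{regularize} and write the system as \eqref{fibre} and \eqref{base}.
\item[e)] Solve the blocks of \eqref{base} in turn by Lemma \ref{linear}.
\item[f)] Apply the procedure to \eqref{fibre}, which has degree at most $d-1$.
\item[] {\tt OUTPUT:} The general solution, with the arbitrary functions from steps a), c) and e) as flat output.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{AH} T. Ananyan, M. Hochster, Small subalgebras of polynomial rings and Stillman's conjecture, {\it J. Amer. Math. Soc.} {\bf 33} (2020), 291--309.
\bibitem{AP} D. Avanessoff, J.-B. Pomet, Flatness and Monge parameterization of two-input systems, control-affine with 4 states or general with 3 states, {\it ESAIM Control Optim. Calc. Var.} {\bf 13} (2007), 237--264.
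\bibitem{BDE} A. Bik, J. Draisma, R. H. Eggermont, Polynomials and tensors of bounded strength, {\it Commun. Contemp. Math.} {\bf 21} (2019), 1850062.
\bibitem{Birch} B. J. Birch, Forms in many variables, {\it Proc. Roy. Soc. London Ser. A} {\bf 265} (1962), 245--263.
\bibitem{Brauer} R. Brauer, A note on systems of homogeneous algebraic equations, {\it Bull. Amer. Math. Soc.} {\bf 51} (1945), 749--755.
\bibitem{Cartan} \'E. Cartan, Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes, {\it Bull. Soc. Math. France} {\bf 42} (1914), 12--48.
\bibitem{CLM} B. Charlet, J. L\'evine, R. Marino, On dynamic feedback linearization, {\it Systems Control Lett.} {\bf 13} (1989), 143--151.
\bibitem{Chrastina} J. Chrastina, On formal theory of differential equations II, {\it \v Casopis P\v est. Mat.} {\bf 114} (1989), 60--105.
\bibitem{CKV} J. N. Clelland, T. J. Klotz, P. J. Vassiliou, Dynamic feedback linearization of control systems with symmetry, arXiv:2103.05078.
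\bibitem{FLMR} M. Fliess, J. L\'evine, P. Martin, P. Rouchon, Flatness and defect of non-linear systems: introductory theory and examples, {\it Internat. J. Control} {\bf 61} (1995), 1327--1361.
\bibitem{Gromov} M. Gromov, {\it Partial Differential Relations}, Springer, 1986.
\bibitem{HMP} J. Harris, B. Mazur, R. Pandharipande, Hypersurfaces of low degree, {\it Duke Math. J.} {\bf 95} (1998), 125--160.
\bibitem{HGS} G. Hartl, C. Gst\"ottner, M. Sch\"oberl, On the linearization of flat multi-input systems via prolongations, arXiv:2602.17562.
\bibitem{Hilbert} D. Hilbert, \"Uber den Begriff der Klasse von Differentialgleichungen, {\it Math. Ann.} {\bf 73} (1912), 95--108.
\bibitem{Johnson} J. Johnson, K\"ahler differentials and differential algebra, {\it Ann. of Math.} {\bf 89} (1969), 92--98.
\bibitem{KLP} D. Kazhdan, A. Lampert, A. Polishchuk, Schmidt rank and singularities, arXiv:2104.10198.
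\bibitem{Kolchin} E. R. Kolchin, {\it Differential Algebra and Algebraic Groups}, Academic Press, 1973.
\bibitem{MR} P. Martin, P. Rouchon, Any (controllable) driftless system with $m$ inputs and $m+2$ states is flat, {\it Proc. 34th IEEE Conf. on Decision and Control}, 1995.
\bibitem{Morin} U. Morin, Sull'unirazionalit\`a dell'ipersuperficie algebrica di qualunque ordine e dimensione sufficientemente alta, {\it Atti Secondo Congresso Un. Mat. Ital.} (Bologna, 1940), 298--302.
\bibitem{Nash} J. Nash, The imbedding problem for Riemannian manifolds, {\it Ann. of Math.} {\bf 63} (1956), 20--63.
\bibitem{NR} F. Nicolau, W. Respondek, Flatness of multi-input control-affine systems linearizable via one-fold prolongation, {\it SIAM J. Control Optim.} {\bf 55} (2017), 3171--3203.
\bibitem{PC} P. S. Pereira da Silva, C. Corr\^ea Filho, Relative flatness and flatness of implicit systems, {\it SIAM J. Control Optim.} {\bf 39} (2001), 1929--1951.
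\bibitem{QR} A. Quadrat, D. Robertz, Computation of bases of free modules over the Weyl algebras, {\it J. Symbolic Comput.} {\bf 42} (2007), 1113--1141.
\bibitem{Rouchon} P. Rouchon, Necessary condition and genericity of dynamic feedback linearization, {\it J. Math. Systems Estim. Control} {\bf 4} (1994).
\bibitem{Schmidt} W. M. Schmidt, The density of integer points on homogeneous varieties, {\it Acta Math.} {\bf 154} (1985), 243--296.
\bibitem{Sluis} W. M. Sluis, A necessary condition for dynamic feedback linearization, {\it Systems Control Lett.} {\bf 21} (1993), 277--283.
\bibitem{Stafford} J. T. Stafford, Module structure of Weyl algebras, {\it J. London Math. Soc.} (2) {\bf 18} (1978), 429--442.
\bibitem{Wooley} T. D. Wooley, On the local solubility of diophantine systems, {\it Compositio Math.} {\bf 111} (1998), 149--165.
\bibitem{Zervos} P. Zervos, {\it Le probl\`eme de Monge}, M\'emorial des Sciences Math\'ematiques {\bf 53}, Gauthier-Villars, 1932.
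\end{thebibliography}

\end{document}
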